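\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\fD}{\mathfrak D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\er}{\mathrm{er}}

\title{Finitely many errors and universal rates\\ when the target is in the class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prediction of binary labels produced by one fixed but unknown member of a class. Lu (2024) conjectured that a learner can guarantee finitely many errors exactly when no binary tree of instances has uncountably many branches realized in the class. We prove this conjecture under the standard measurability assumption of learning theory, and show that it fails without that assumption. For arbitrary classes we show that i.i.d.\ instances from an unknown distribution are as hard as adversarial ones, which settles another case left open by Lu. We also determine the optimal universal learning rate of every measurable class when the target belongs to the class. The rate is exponential, linear or arbitrarily slow, and the dividing lines differ from those of Bousquet et al.\ (2021), whose targets may lie in the closure of the class. Our method decomposes the class after every error, and selects among countably many rules as in Wu and Santhanam.
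\end{abstract}

\section{Introduction}

Suppose that an unknown binary function $h$ is taken from a known class $\cH$, and that points $x_1,x_2,\ldots$ are shown to us one at a time. We must guess each label $h(x_n)$ before it is revealed. Two questions arise. For which classes can we arrange to be wrong only finitely often? And if the points are drawn independently from an unknown distribution, how fast can the probability of a wrong guess decay?

The first question goes back to the work on inductive inference of Gold~\cite{gold}, B\=arzdi\c{n}\v{s} and Freivalds~\cite{bf}, and Blum and Blum~\cite{bb}. A countable class can be handled by enumeration. Littlestone~\cite{little} characterized the classes that allow one bound on the number of errors for all targets. Lu~\cite{lu24} showed that a bound depending only on the target is possible exactly for countable unions of such classes. When the number of errors is only required to be finite, Lu found a necessary condition in terms of trees and conjectured that it is sufficient. The case of i.i.d.\ points from an unknown distribution was also left open~\cite[Table 1]{lu24}.

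Bousquet, Hanneke, Moran, van Handel and Yehudayoff~\cite{universal} answered both questions for a more powerful opponent. In their online model, only the finite prefixes of the data have to agree with members of $\cH$. In their statistical model, only the infimum of the error over $\cH$ has to vanish. In effect the target ranges over a closure of $\cH$, and this can change the answer completely. For instance, the finite subsets of $\N$ require arbitrarily slow rates in their model, although a target from this countable class can be learned at an exponential rate.

This paper answers the two questions when the target belongs to $\cH$ itself. Our construction resembles an idea of Wu and Santhanam~\cite{ws}: to make finitely many errors, one decomposes a class into countably many pieces with uniform guarantees and lets the data select among the pieces. A single decomposition turns out to be insufficient here. We decompose again after every error, and prove that the decompositions can be chosen so that a countable ordinal decreases each time.

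\subsection{Summary of results}

Theorem~\ref{thm:general} holds for arbitrary classes. It shows that finitely many errors can be achieved almost surely under an unknown distribution if and only if they can be achieved on every sequence. Both properties are equivalent to the compression of countable samples to finite ones. From this we derive a counterexample to Lu's conjecture in its unrestricted form (Example~\ref{ex:ladder}).

Our main result, Theorem~\ref{thm:main}, proves the conjecture for every class with a Borel parametrization, which is the assumption used throughout~\cite{universal,hm}. The criterion has a simple form: \emph{finitely many errors are achievable if and only if $\cH$ labels each countable set of points in only countably many ways}. If the criterion fails, every rule is wrong at every step on some sequence. The main step is Theorem~\ref{thm:rank}, which constructs the iterated decomposition. Example~\ref{ex:once} shows that the result cannot be obtained by splitting the class once and applying~\cite{universal} to the pieces.

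Theorem~\ref{thm:rates} applies the same construction to learning curves. It gives a trichotomy of exponential, linear and arbitrarily slow rates, determined by trees all of whose \emph{infinite} branches are realized in $\cH$. It also identifies the best distribution-free coefficient of $1/n$ up to an absolute factor.

\subsection{Related work}

The closest works are those of Lu~\cite{lu24,lu26} and Bousquet et al.~\cite{universal}. Lu~\cite{lu26} recently gave an order-theoretic characterization of finite-error prediction on adversarial sequences, together with a class that is predictable in this sense but admits no bound depending only on the target. Our concern is the conjectured tree criterion itself, the case of random sampling, and rates. For a known distribution, Wu and Santhanam~\cite{ws,ws21} proved that finitely many errors are achievable exactly when the class is countable up to null sets. Countable unions of VC classes were studied by Benedek and Itai~\cite{bi}. Several of our tools come from~\cite{universal}: ordinal values of games, the use of a boundedness theorem to make these values countable, the passage from forbidden patterns to rates, and lower bounds along a random branch (see also~\cite{al}). Trees with blocks of constant size, and their relation to the coefficient of $1/n$, come from~\cite{fine}. The games in these papers are won by the learner at a finite time, which is no longer so when the target must lie in $\cH$. We deal with this by \emph{unfolding}, a classical device of descriptive set theory~\cite[Section 21]{kechris}. The passage from counting labelings of countable sets to an ordinal rank is also familiar from stability theory~\cite{shelah}.

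\section{Problem setup}\label{sec:setup}

Let $\cX$ be a nonempty set and let $\cH\subset\{0,1\}^{\cX}$ be nonempty. Write $\N=\{1,2,\ldots\}$ and $\cZ=\cX\times\{0,1\}$, and let $\cZ^*$ be the set of finite sequences from $\cZ$. Functions on $\cX$ act on tuples coordinatewise. We work in ZFC.

A \emph{rule} is a map $\Phi:\cZ^*\times\cX\to\{0,1\}$. Nature fixes a target $h\in\cH$ and presents the examples $z_n=(x_n,h(x_n))$. The rule errs at step $n$ if $\Phi(z_1^{n-1},x_n)\ne h(x_n)$, where $z_1^{n-1}=(z_1,\ldots,z_{n-1})$.

\begin{definition}[Finite-error predictability]
The class $\cH$ is \emph{finite-error predictable} if some rule makes finitely many errors for every $h\in\cH$ and every sequence $x_1,x_2,\ldots$ in $\cX$.
\end{definition}

This property is called consistency in~\cite{lu24,lu26}.

\begin{definition}[e.a.s.-predictability]
Let $\mathcal M$ be a family of distributions on $\cX$. The class $\cH$ is \emph{eventually almost surely (e.a.s.)-predictable over $\mathcal M$} if some rule makes finitely many errors with probability $1$ whenever $h\in\cH$ and the points are i.i.d.\ from some $\mu\in\mathcal M$.
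\end{definition}

We call a distribution \emph{discrete} if it is concentrated on a countable set. No question of measurability arises for discrete distributions.

\begin{definition}[Trees]
Let $m=(m_k)_{k\ge1}$ be a nondecreasing sequence of positive integers. A \emph{node} of length $k\ge0$ is a sequence $u=(y_1,\ldots,y_k)$ with $y_j\in\{0,1\}^{m_j}$. A \emph{branch} is an infinite sequence of this kind. An \emph{$m$-tree} assigns a block $\xi_u\in\cX^{m_{k+1}}$ to each node $u$ of length $k$. A branch $y$ is \emph{realized} if a single $h\in\cH$ satisfies
\[
h(\xi_{y_{<k}})=y_k\qquad\text{for all }k\ge1,
\]
where $y_{<k}=(y_1,\ldots,y_{k-1})$. The tree is \emph{full} if every branch is realized. We speak of a \emph{$d$-tree} if $m_k=d$ for all $k$, and of a \emph{VCL tree} if $m_k=k$.
\end{definition}

A tree is \emph{shattered} if every finite initial part of every branch agrees with some member of $\cH$. The infinite Littlestone trees and infinite VCL trees of~\cite{universal} are the shattered $1$-trees and shattered VCL trees.

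\begin{example}
The thresholds $1\{x\ge\theta\}$ with $\theta\in[0,1]$ have a full $1$-tree. Indeed, place at each node the midpoint of the gap removed at that node in the construction of the middle-thirds Cantor set. Every branch is then realized by a point $\theta$ of the Cantor set. The thresholds with rational $\theta$ shatter the same tree, but realize only countably many of its branches.
\end{example}

\begin{conjecture}[Lu~{\cite[Sections 5 and 6]{lu24}}]\label{conj}
A class is finite-error predictable if and only if no $1$-tree has uncountably many realized branches.
\end{conjecture}

Lu proved the necessity. He assumes the continuum hypothesis and speaks of trees of size $\aleph_1$; none of our results needs that hypothesis. The condition can be stated without trees. A \emph{trace} of $\cH$ on $D\subset\cX$ is a restriction $h|_D$ with $h\in\cH$. We say that $\cH$ has \emph{countable traces} if it has countably many traces on each countable set.

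\begin{lemma}\label{lem:traces}
$\cH$ has countable traces if and only if no $1$-tree has uncountably many realized branches.
\end{lemma}
\begin{proof}
A tree uses countably many points, and functions that realize different branches disagree at the node where the branches separate. Conversely, given $D=\{x_1,x_2,\ldots\}$, put $x_{k+1}$ at every node of length $k$. The realized branches of this tree correspond to the traces on $D$.
\end{proof}

We will select among countably many rules by the following form of regularization, as in~\cite{ws,lu24}.

\begin{lemma}\label{lem:select}
Given rules $\Phi_1,\Phi_2,\ldots$, there is a rule that makes finitely many errors on every labeled sequence on which some $\Phi_i$ does.
\end{lemma}
\begin{proof}
At each step follow the first $\Phi_i$ that minimizes $i+e_i$, where $e_i$ counts the errors of $\Phi_i$ so far. Suppose that $\Phi_j$ makes $e$ errors in total. The selected index then always satisfies $i+e_i\le j+e$. Each of our errors increases $e_i$ for the selected $i$, so we make at most $(j+e)^2$ errors.
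\end{proof}

\section{Characterization for arbitrary classes}\label{sec:general}

We begin with a result that needs no assumption on $\cX$ or $\cH$.

\begin{theorem}\label{thm:general}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\cH$ is finite-error predictable.
\item[(b)] $\cH$ is e.a.s.-predictable over the family of all discrete distributions.
\item[(c)] There is a map $F:\cZ^*\to\{0,1\}^{\cX}$ with the following property. For every $h\in\cH$ and every nonempty countable $D\subset\cX$, some finite sequence $\sigma$ of points of $D$ labeled by $h$ satisfies $F(\sigma)|_D=h|_D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b).

Assume (c). For each finite sequence $I=(i_1,\ldots,i_k)$ of time indices, let $\Phi_I$ predict $F(z_{i_1},\ldots,z_{i_k})(x_n)$ once $n$ exceeds all these indices, and $0$ before. Applying (c) to $D=\{x_1,x_2,\ldots\}$ shows that one of these countably many rules makes finitely many errors. Lemma~\ref{lem:select} gives (a).

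Now let $\Phi$ be a rule as in (b). We define $F(\sigma)$ by looking at how $\Phi$ treats a new point of very small mass. Let $\sigma$ be a nonempty sequence labeled by a member of $\cH$, and let $\mu_\sigma$ be the empirical distribution of its points. For all other $\sigma$ put $F(\sigma)=0$. If $x$ occurs in $\sigma$, let $F(\sigma)(x)$ be its label. If it does not, put
\[
A_\epsilon(\sigma,x)=\sum_{t\ge0}\epsilon(1-\epsilon)^t\,\Pr\bigl[\Phi(Z_1^t,x)=1\bigr],
\]
where the $Z_i$ are drawn independently and uniformly from the terms of $\sigma$. This is the probability that $\Phi$ predicts $1$ at the first appearance of $x$, when the points have distribution $(1-\epsilon)\mu_\sigma+\epsilon\delta_x$ and the target agrees with $\sigma$. Let $F(\sigma)(x)=1$ if $A_{1/q}(\sigma,x)\ge\frac12$ for infinitely many integers $q$, and let $F(\sigma)(x)=0$ otherwise.

Suppose that $h$ agrees with $\sigma$ and $F(\sigma)(x)\ne h(x)$. Then $x$ does not occur in $\sigma$. Moreover, whichever value $h(x)$ has, there are arbitrarily small rational $\epsilon>0$ for which $\Phi$ errs at the first appearance of $x$ with probability at least $\frac12$.

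Assume that this $F$ fails (c) for some $h$ and $D$. We construct finitely supported distributions $\mu_k$ on $D$ with rational weights, together with integers $1=N_0\le N_1\le\cdots$. Let $\mu_0$ be a point mass. Given $\mu_{k-1}$, write it as $\mu_\sigma$ with $\sigma$ labeled by $h$, and choose $w_k\in D$ with $F(\sigma)(w_k)\ne h(w_k)$. Choose a positive rational $\epsilon_k\le 2^{-k}/(8N_{k-1})$ as in the preceding paragraph, and put
\[
\mu_k=(1-\epsilon_k)\mu_{k-1}+\epsilon_k\delta_{w_k}.
\]
Then choose $N_k\ge N_{k-1}$ so large that the event $E_k$, that $\Phi$ errs on the point $w_k$ within the first $N_k$ steps, has probability at least $\frac38$ under $\mu_k$.

The $\mu_k$ converge in total variation to a distribution $\mu$ on $D$, and
\[
\|\mu-\mu_k\|_{TV}\le\sum_{j>k}\epsilon_j\le\frac1{8N_k}.
\]
The event $E_k$ depends on only $N_k$ points, so its probability under $\mu$ is at least $\frac38-\frac18=\frac14$. Hence infinitely many $E_k$ occur with probability at least $\frac14$. The points $w_k$ are distinct, because $w_k$ lies outside the support of $\mu_{k-1}$. So $\Phi$ makes infinitely many errors with positive probability, which contradicts (b).
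\end{proof}

\begin{remark}
Condition (c) is a version of the locking sequences of Blum and Blum~\cite{bb}, and a locking argument also appears in~\cite{lu26}. The point of Theorem~\ref{thm:general} is that an almost sure guarantee already implies it. A rule as in (a) succeeds under every distribution, so the discrete distributions in (b) may be replaced by any larger family. This settles the unknown-distribution entry of~\cite[Table 1]{lu24}.
\end{remark}

The next example shows that Conjecture~\ref{conj} needs some regularity assumption. It uses a ladder system, a standard object in set theory.

\begin{example}\label{ex:ladder}
Let $\cX=\omega_1$, the set of countable ordinals. For each limit ordinal $\delta<\omega_1$, choose a set $\Lambda_\delta\subset\delta$ of order type $\omega$ with supremum $\delta$. Let $\cH$ consist of the indicators of these sets.

A countable set $D$ is contained in some $\gamma<\omega_1$. There are countably many $\delta\le\gamma$, and $\Lambda_\delta\cap\gamma$ is finite for $\delta>\gamma$. Thus $\cH$ has countable traces.

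Suppose that $F$ satisfies Theorem~\ref{thm:general}(c). Let $f(\sigma)<\omega_1$ be the supremum of the first $\omega$ elements of $\{x:F(\sigma)(x)=1\}$, or of all its elements if the set is finite. Choose countable ordinals $\gamma_1<\gamma_2<\cdots$ such that $f(\sigma)<\gamma_{n+1}$ for each of the countably many $\sigma$ whose points lie in $\gamma_n$. Put $\delta=\sup_n\gamma_n$. Then $f(\sigma)<\delta$ for every $\sigma$ with points in $\delta$. On the other hand, (c) applied to $\Lambda_\delta$ and $D=\delta$ gives such a $\sigma$ with $f(\sigma)=\sup\Lambda_\delta=\delta$. This contradiction shows that $\cH$ is not finite-error predictable.
\end{example}

\section{Measurable classes}\label{sec:measurable}

We now show that the usual assumption of the field excludes such examples.

\begin{definition}[Measurable class~{\cite[Definition 3.3]{universal}}]
The class $\cH$ is \emph{measurable} if $\cX$ is a Polish space and $\cH=\{h_\theta:\theta\in\Theta\}$, where $\Theta$ is Polish and $(\theta,x)\mapsto h_\theta(x)$ is Borel.
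\end{definition}

The next definition describes a countable decomposition that is repeated after each error.

\begin{definition}[Iterated decompositions]
Let $\fD_0=\{\emptyset\}$. For an ordinal $\alpha\ge1$, a class $\cG$ belongs to $\fD_\alpha$ if it is a countable union of classes $\cG_i$ such that, for each $i$ and each $x\in\cX$, some label $y$ satisfies
\[
\{h\in\cG_i:h(x)=y\}\in\bigcup_{\beta<\alpha}\fD_\beta .
\]
\end{definition}

A learner who works with $\cG_i$ predicts the other label, so that an error leaves a class of lower level. The families $\fD_\alpha$ increase with $\alpha$ and are closed under countable unions. The members of $\fD_1$ are the countable classes.

\begin{theorem}\label{thm:main}
For a measurable class $\cH$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cH$ is finite-error predictable by a universally measurable rule.
\item[(ii)] $\cH$ is finite-error predictable.
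\item[(iii)] For each discrete $\mu$, $\cH$ is e.a.s.-predictable over $\{\mu\}$, by a rule that may depend on $\mu$.
\item[(iv)] $\cH$ has countable traces.
\item[(v)] $\cH$ has no full $1$-tree.
\item[(vi)] $\cH\in\fD_\alpha$ for some countable ordinal $\alpha$.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds for measurable classes.
\end{theorem}

The proof is completed in Section~\ref{sec:proofmain}. We first build the decomposition for a general sequence $m$, since Section~\ref{sec:rates} needs this generality. The facts from descriptive set theory that we use are collected in Lemma~\ref{lem:dst}.

\subsection{Constructing the decomposition}

Fix a measurable class $\cH$ and a sequence $m$. By Lemma~\ref{lem:dst}(1) we may take $\Theta=\N^{\N}$. A \emph{position} of depth $k\ge0$ is a sequence
\[
p=\bigl((\xi_1,y_1,a_1),\ldots,(\xi_k,y_k,a_k)\bigr),\qquad
\xi_j\in\cX^{m_j},\quad y_j\in\{0,1\}^{m_j},\quad a_j\in\N^{j+1}.
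\]
We call $a_j$ the $j$th \emph{index}. It names one of countably many pieces. The positions form a Polish space, the disjoint union over all depths. We write $p\cdot(\xi,y,a)$ for the extension of $p$ by one term.

\begin{lemma}\label{lem:pieces}
There are sets $V(p)\subset\Theta$, one for each position, with the following properties.
\begin{enumerate}
\item[(V1)] $V(\emptyset)=\Theta$, and $\{p:V(p)\ne\emptyset\}$ is analytic.
\item[(V2)] $\{\theta\in V(p):h_\theta(\xi)=y\}=\bigcup_a V(p\cdot(\xi,y,a))$ for all $p,\xi,y$.
\item[(V3)] If $V(p)\neq\emptyset$ for every finite initial part $p$ of an infinite sequence $(\xi_k,y_k,a_k)_{k\ge1}$, then some $\theta$ satisfies $h_\theta(\xi_k)=y_k$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i$, the set of $(\theta,\xi,y)\in\Theta\times\cX^{m_i}\times\{0,1\}^{m_i}$ with $h_\theta(\xi)=y$ is Borel. By Lemma~\ref{lem:dst}(1) there is a closed set $C_i$ such that
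\[
h_\theta(\xi)=y\iff(\theta,\xi,y,w)\in C_i\text{ for some }w\in\N^{\N}.
\]
We call such a $w$ a witness. Each index will disclose one more digit of $\theta$ and one more digit of each witness.

Write $a_j=(a_j^0,\ldots,a_j^j)$. For $p$ of depth $k$, let $V(p)$ consist of those $\theta$ that begin with $a_1^0,\ldots,a_k^0$ and satisfy the following: for each $1\le i\le k$ there is a $w_i$ beginning with $a_i^i,a_{i+1}^i,\ldots,a_k^i$ such that $(\theta,\xi_i,y_i,w_i)\in C_i$.

At each depth, $\{p:V(p)\ne\emptyset\}$ is the projection of a closed set. This gives (V1).

In (V2) the right side is contained in the left by definition. For the converse, let $\theta\in V(p)$ have witnesses $w_1,\ldots,w_k$, and let $w_{k+1}$ witness $h_\theta(\xi)=y$. Take $a^0=\theta(k+1)$ and $a^i=w_i(k+2-i)$ for $1\le i\le k+1$. Then $\theta\in V(p\cdot(\xi,y,a))$.

For (V3), put $\theta=(a_j^0)_{j\ge1}$ and $w_i=(a_j^i)_{j\ge i}$. Fix $i$. For each $k\ge i$, the nonempty set at depth $k$ provides a point $(\theta^{(k)},\xi_i,y_i,w_i^{(k)})\in C_i$, where $\theta^{(k)}$ shares its first $k$ digits with $\theta$ and $w_i^{(k)}$ shares its first $k-i+1$ digits with $w_i$. Since $C_i$ is closed, $(\theta,\xi_i,y_i,w_i)\in C_i$. Hence $h_\theta(\xi_i)=y_i$.
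\end{proof}

Property (V3) is what the indices gain for us. Without them, agreement with $\cH$ at every finite stage would only yield a function in the closure of $\cH$.

\begin{theorem}\label{thm:rank}
Suppose that the measurable class $\cH$ has no full $m$-tree. Then there is a rank $r(p)\in\omega_1\cup\{\infty\}$ for each position, and a universally measurable map $(p,\xi)\mapsto g(p,\xi)$ that assigns a labeling to each possible next block $\xi$, such that:
\begin{enumerate}
\item $\rho:=r(\emptyset)$ is a countable ordinal;
\item $r(p)=0$ if and only if $V(p)=\emptyset$;
\item if $0<r(p)\le\rho$, then $r(p)=\beta+1$ for some $\beta$, and
\[
r\bigl(p\cdot(\xi,g(p,\xi),a)\bigr)\le\beta\qquad\text{for all }\xi\text{ and }a.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Define a decreasing family of sets of positions by $L_0=\{p:V(p)\ne\emptyset\}$,
\[
L_{\alpha+1}=\{p\in L_\alpha:\ \exists\xi\ \forall y\ \exists a\ \ p\cdot(\xi,y,a)\in L_\alpha\},
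\]
and $L_\lambda=\bigcap_{\alpha<\lambda}L_\alpha$ for limit $\lambda$. The quantifiers over $y$ and $a$ range over countable sets. So, by induction and Lemma~\ref{lem:dst}(2), $L_\alpha$ is analytic for every $\alpha<\omega_1$. Let $r(p)$ be the least $\alpha<\omega_1$ with $p\notin L_\alpha$, or $\infty$ if there is none. Claim 2 holds by definition.

We next prove claim 1. A \emph{plan} of height $k$ assigns a block $\xi_u$ to each node of length less than $k$, and an index $a_u\in\N^{j+1}$ to each node of length $j\in\{1,\ldots,k\}$. Every node $u=(y_1,\ldots,y_j)$ with $j\le k$ then determines the position
\[
p_u=\bigl((\xi_{y_{<i}},\,y_i,\,a_{(y_1,\ldots,y_i)})\bigr)_{i\le j}.
\]
Call the plan \emph{live} if $p_u\in L_0$ for all nodes $u$ of length $k$. By (V2), the same then holds for all shorter nodes. Write $\tau'\prec\tau$ if both plans are live and $\tau'$ extends $\tau$ by one level. A plan has finitely many nodes, so the plans form a Polish space and $\prec$ is an analytic relation on it.

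The relation $\prec$ is well founded. Indeed, the union of an infinite descending chain would be an $m$-tree with indices such that $V(p_u)\ne\emptyset$ at every node. By (V3) this tree would be full. Therefore, by Lemma~\ref{lem:dst}(4), the ordinal
\[
|\tau|=\sup\{|\tau'|+1:\tau'\prec\tau\}
\]
is countable for every plan $\tau$.

We claim that, for $\alpha<\omega_1$, a plan $\tau$ of height $k$ with $p_u\in L_\alpha$ at all nodes of length $k$ has $|\tau|\ge\alpha$. We use induction on $\alpha$; the zero and limit cases are immediate. Suppose that all these positions lie in $L_{\alpha+1}$. At each of them the definition of $L_{\alpha+1}$ provides a block, and an index for each labeling of that block. These choices give a plan $\tau'\prec\tau$ whose positions of depth $k+1$ all lie in $L_\alpha$. Thus $|\tau|>|\tau'|\ge\alpha$, as required. Applied to the plan $\tau_0$ of height zero, the claim shows that $\emptyset\notin L_{|\tau_0|+1}$. This proves claim 1.

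Finally, let $0<r(p)\le\rho$. Since $L_\lambda$ is an intersection at limits, $r(p)$ is a successor $\beta+1$, and $p\in L_\beta\setminus L_{\beta+1}$. So for each $\xi$ there is a $y$ such that $p\cdot(\xi,y,a)\notin L_\beta$ for all $a$. Let $g(p,\xi)$ be the lexicographically first such $y$. At all other positions let $g$ be the zero labeling. This gives claim 3. Only the countably many sets $L_\beta$ with $\beta\le\rho$ enter the definition of $g$. Its level sets therefore lie in the $\sigma$-algebra generated by the analytic sets, and $g$ is universally measurable.
\end{proof}

The learner does not know which indices describe the target. However, only finitely many indices are ever needed, so there are countably many possibilities to try.

For each finite string $s=(a_1,\ldots,a_\ell)$ of indices, define a \emph{candidate} $\mathsf C_s$ as follows. It starts at the empty position. At a position $p$ of depth $j$, it reads the next $m_{j+1}$ examples as a labeled block $(\xi,y)$.
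\begin{itemize}
\item If $y\ne g(p,\xi)$, it stays at $p$.
\item If $y=g(p,\xi)$ and $j<\ell$, it moves to $p\cdot(\xi,y,a_{j+1})$.
\item If $y=g(p,\xi)$ and $j=\ell$, it is \emph{discarded}.
\end{itemize}
Unless it has been discarded, it then reads the next block.

\begin{lemma}\label{lem:survive}
Under the assumption of Theorem~\ref{thm:rank}, on every sequence labeled by a member of $\cH$ some candidate is never discarded.
\end{lemma}
\begin{proof}
Let the target be $h_\theta$. Run the procedure above without fixing $s$ in advance. Whenever $y=g(p,\xi)$, use (V2) to choose an index that keeps $\theta$ in the set $V$ of the new position. The rank starts at $\rho$, stays positive, and strictly decreases at each move. So there are finitely many moves. If $s$ lists the indices that were used, then $\mathsf C_s$ reproduces this run and is never discarded.
\end{proof}

\subsection{The tree criterion}\label{sec:proofmain}

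\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate, and (iv)$\Rightarrow$(v) follows from Lemma~\ref{lem:traces}.

(iii)$\Rightarrow$(iv). This is essentially the known-distribution result of~\cite{ws,ws21}, and we give a short proof. Suppose that a countable set $D$ carries uncountably many traces. They form an analytic subset of $\{0,1\}^D$, so by Lemma~\ref{lem:dst}(3) some nonatomic probability measure $\lambda$ is concentrated on them. Let $\mu$ be a distribution on $D$ that charges every point, and fix a rule. Almost every sequence drawn from $\mu$ visits all of $D$. Along such a sequence, the set of steps at which the rule errs determines the labels one after another, and hence determines the trace. So only countably many traces lead to finitely many errors on that sequence. By Fubini's theorem, $\lambda$-almost every trace leads to infinitely many errors almost surely. Thus (iii) fails.

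(v)$\Rightarrow$(i). Apply Theorem~\ref{thm:rank} with $m_k=1$. Let $\Phi_s$ predict $1-g(p,x)$, where $p$ is the current position of $\mathsf C_s$, and predict $0$ once $\mathsf C_s$ has been discarded. If $\mathsf C_s$ is never discarded, each error of $\Phi_s$ uses up one term of $s$. By Lemmas~\ref{lem:survive} and~\ref{lem:select}, selection among the rules $\Phi_s$ makes finitely many errors. Each $\Phi_s$ is universally measurable by Lemma~\ref{lem:dst}(2), and hence so is the selected rule.

(v)$\Rightarrow$(vi). Again take $m_k=1$, and put $\cH(p)=\{h_\theta:\theta\in V(p)\}$. We show by induction on $r(p)\le\rho$ that $\cH(p)\in\fD_{r(p)}$. This is clear for rank zero. If $r(p)=\beta+1$ and $y=g(p,x)$, then (V2) gives
\[
\{h\in\cH(p):h(x)=y\}=\bigcup_a\cH\bigl(p\cdot(x,y,a)\bigr)\in\fD_\beta .
\]
So $\cH(p)\in\fD_{\beta+1}$. In particular $\cH\in\fD_\rho$.

(vi)$\Rightarrow$(iv). We show by induction on $\alpha$ that every member of $\fD_\alpha$ has countable traces. Fix a countable set $D$ and a piece $\cG_i$, and let $y(x)$ be the label provided by the definition. A member of $\cG_i$ either equals $1-y(x)$ at every $x\in D$, or belongs to one of the countably many lower-level classes $\{h\in\cG_i:h(x)=y(x)\}$, $x\in D$. This leaves countably many traces on $D$.
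\end{proof}

\begin{remark}
If the conditions of Theorem~\ref{thm:main} fail, there is a full $1$-tree. By following the branch that contradicts each prediction, we find a target in $\cH$ on which a given rule errs at every step. The theorem also shows that, for measurable classes, if each distribution admits its own successful rule then one rule succeeds for all distributions. This is false for the class of Example~\ref{ex:ladder}, which satisfies (iii) by Lemma~\ref{lem:select} and fails Theorem~\ref{thm:general}(b).
\end{remark}

One might hope to replace (vi) by a single decomposition into classes that shatter no $1$-tree. The next example rules this out. Lu~\cite[Proposition 4.3]{lu26} has a related example in which every infinite subclass has infinite Littlestone dimension. Here every infinite subclass shatters an infinite tree.

\begin{example}\label{ex:once}
Let $\cX=\R^{\N}$. For $\theta\in\R$, let $h_\theta(x)=1$ if and only if $\theta$ is a term of the sequence $x$. This class is measurable and uncountable. Each set $\{h:h(x)=1\}$ is countable, so the class lies in $\fD_2$ and is finite-error predictable.

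Let $\cG$ be any infinite subclass. Choose distinct members $h_{\theta_S}\in\cG$, one for each finite $S\subset\N$, and let $x_i$ be a sequence that lists $\{\theta_S:i\in S\}$. Then $h_{\theta_S}(x_i)=1$ exactly when $i\in S$. So $\cG$ produces every labeling of finitely many of the $x_i$. Using fresh points $x_i$ at each level, we see that $\cG$ shatters both a $1$-tree and a VCL tree. Every countable decomposition of the class has an infinite piece, and that piece requires arbitrarily slow rates in the model of~\cite{universal}.
\end{example}

\section{Application to learning rates}\label{sec:rates}

Let $\cH$ be measurable. A \emph{source} is a pair $(\mu,h)$, where $\mu$ is a Borel probability measure on $\cX$ and $h\in\cH$. A \emph{learner} is a universally measurable rule $\Phi$. From $n$ independent examples it produces the classifier $\hat h_n=\Phi(Z_1^n,\cdot)$, whose error is $\er(\hat h_n)=\mu\{x:\hat h_n(x)\ne h(x)\}$. Let $d(\cH)$ be the supremum of those $d$ for which $\cH$ has a full $d$-tree, and let $d(\cH)=0$ if there are none.

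\begin{theorem}\label{thm:rates}
Let $\cH$ be measurable with $|\cH|\ge3$. Exactly one of the following holds, where the constants $C,c>0$ may depend on the source.
\begin{enumerate}
\item $\cH$ has countable traces. Some learner satisfies $\E\,\er(\hat h_n)\le Ce^{-cn}$ for all sources and all $n$. Every learner has a source with $\E\,\er(\hat h_n)\ge2^{-n-1}$ for infinitely many $n$.
\item $\cH$ has a full $1$-tree but no full VCL tree. Some learner satisfies $\E\,\er(\hat h_n)\le C/n$ for all sources and all $n$. Every learner has a source with $\E\,\er(\hat h_n)\ge1/(20n)$ for infinitely many $n$.
\item $\cH$ has a full VCL tree. For every learner and every sequence $R(n)\to0$, some source has $\E\,\er(\hat h_n)\ge R(n)$ for infinitely many $n$.
\end{enumerate}
Moreover, if $d=d(\cH)$ is finite, then some learner satisfies
\[
\E\,\er(\hat h_n)\le\frac{48d}{n}+Ce^{-cn}
\]
for all sources and all $n$. If $\cH$ has a full $d$-tree, then every learner has a source with $\E\,\er(\hat h_n)\ge d/(20n)$ for infinitely many $n$.
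\end{theorem}

For the upper bounds we use the candidates of Section~\ref{sec:measurable} to find labelings that the source never produces. A \emph{pattern} of arity $k$ is a universally measurable map $\varphi:\cX^k\to\{0,1\}^k$. A labeled block $(\xi,y)$ \emph{violates} it if $y=\varphi(\xi)$. For a given source, put
\[
v(\varphi)=\mu^k\{\xi:h(\xi)=\varphi(\xi)\}.
\]

\begin{lemma}\label{lem:pattern}
Suppose that $\cH$ has no full $m$-tree. From $t$ examples one can form, in a universally measurable way, a pattern $\varphi_t$ of arity at most $m_{t+1}$ such that $\Pr[v(\varphi_t)>0]\to0$ for every source.
\end{lemma}
\begin{proof}
Fix an enumeration of the candidates. After $t$ examples, take the first candidate that has not been discarded. There is one, because a string of length at least $t$ cannot have been discarded yet. Let $p$ be its position and put $\varphi_t=g(p,\cdot)$. The depth of $p$ is at most $t$, which gives the bound on the arity.

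By Lemma~\ref{lem:survive}, some candidate is never discarded. The first such candidate is the one used for all large $t$. It moves finitely often, so it eventually rests at a position $p$ whose pattern is violated by none of the blocks that it reads afterwards.

It remains to see that $v(g(p,\cdot))=0$ almost surely. Fix a candidate and a time $t_0\ge0$, and condition on the first $t_0$ examples. Suppose that the candidate is about to begin a block at a position whose pattern has $v>0$. The following disjoint blocks of that arity are independent, so almost surely one of them violates the pattern. A union over the countably many candidates and times shows that, almost surely, $v(\varphi_t)=0$ for all large $t$.
\end{proof}

The next two lemmas adapt arguments of~\cite{universal,fine}. We give their proofs in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:upper}
If $\cH$ has no full $m$-tree, there is a learner with the following property. For every source there are $t_*\in\N$ and $C,c>0$ such that, for all $n$,
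\[
\E\,\er(\hat h_n)\le\frac{48\,(m_{t_*+1}-1)}{n}+Ce^{-cn}.
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
Suppose that $\cH$ has a full $m$-tree. Let $(\pi_k)_{k\ge1}$ be a probability vector. Let $(k_i)$ and $(n_i)$ be sequences of positive integers such that, for every $i$, $\pi_{k_i}>0$ and
\begin{equation}\label{eq:sparse}
n_i\Bigl(\frac{\pi_{k_i}}{m_{k_i}}+\sum_{k>k_i}\pi_k\Bigr)\le\frac12 .
\end{equation}
Then every learner has a source with $\E\,\er(\hat h_{n_i})\ge\pi_{k_i}/5$ for infinitely many $i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
A full VCL tree yields a full $1$-tree: keep the first point of each block and fix the other labels to be $0$. Together with Theorem~\ref{thm:main}, this shows that the three cases are exclusive and exhaustive.

The upper bounds follow from Lemma~\ref{lem:upper}. Take $m_k=1$ in case 1, $m_k=k$ in case 2, and $m_k=d+1$ when $d=d(\cH)$ is finite.

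For the lower bound in case 1, note that among three functions some two are not complementary. So there are $h_0,h_1\in\cH$ that agree at a point $x$ and disagree at a point $x'$. Let $\mu$ be uniform on $\{x,x'\}$. With probability $2^{-n}$ the sample contains only $x$, and the output on this sample is wrong at $x'$ for one of the two targets. The same target serves for infinitely many $n$.

Suppose next that there is a full $d$-tree. Put $\pi_k=\frac14(2d)^{-k}$ for $k\ge2$, and give the remaining mass to $\pi_1$. Take $k_i=i+1$ and $n_i=d(2d)^{k_i}$. The left side of~\eqref{eq:sparse} equals
\[
\frac14+\frac{d}{4(2d-1)}\le\frac12,
\]
and $\pi_{k_i}/5=d/(20n_i)$. Lemma~\ref{lem:lower} gives the last assertion of the theorem. With $d=1$ it gives the lower bound in case 2.

Finally, suppose that there is a full VCL tree. We may assume that $R>0$. Put $n_0=1$, and choose $n_i>n_{i-1}$ with $5R(n_i)\le2^{-i}/(4n_{i-1})$. Put $k_i=4n_i$ and $\pi_{k_i}=5R(n_i)$, and give the remaining mass to $\pi_1$. Each of the two terms on the left of~\eqref{eq:sparse} contributes at most $\frac14$. Lemma~\ref{lem:lower} gives case 3.
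\end{proof}

For classes that are closed in the product topology of $\{0,1\}^{\cX}$, compactness makes every shattered tree full, and the three cases coincide with those of~\cite{universal}. For other classes they can differ.

\begin{example}
The thresholds with rational parameters have optimal rate $1/n$ in the model of~\cite{universal}, and an exponential rate here. The class of Example~\ref{ex:once} requires arbitrarily slow rates there, even piece by piece, and has an exponential rate here.

The finite unions of closed intervals in $\R$ also require arbitrarily slow rates there, but belong to case 2 here. They have uncountably many traces on $\mathbb Q$. Suppose that they had a full VCL tree. By the Baire category theorem, for some $j$ the branches realized by unions of at most $j$ intervals would be dense above some node. These unions would then produce all labelings of arbitrarily large blocks, although their VC dimension is $2j$.
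\end{example}

\section{Conclusion}

For a measurable class, the possibility of finitely many errors is decided by counting the labelings of countable sets. This confirms Lu's conjecture for such classes, and Example~\ref{ex:ladder} shows that it does not extend to all classes. The proof decomposes the class after each error, and selects among countably many rules as in~\cite{ws}. The same construction gives the optimal universal rate when the target belongs to the class. Our rules are measurable, but we make no claim about their computability. The results also leave noisy labels untreated.

\begin{problem}[Open Problem]
Hanneke and Moran~\cite{hm} determined the universal rates of agnostic learning. What are the rates if one considers only distributions for which the smallest error over $\cH$ is attained by a member of $\cH$?
\end{problem}

\appendix

\section{Technical lemmas}\label{app:technical}

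The following facts are classical. The numbers in brackets refer to~\cite{kechris}.

\begin{lemma}\label{lem:dst}
Let $Y$ be a Polish space.
\begin{enumerate}
\item If $Y$ is nonempty, it is a continuous image of $\N^{\N}$. Every Borel subset of $Y$ is the projection of a closed subset of $Y\times\N^{\N}$ \textup{[7.9, 13.7, 14.3]}.
\item Analytic sets are closed under countable unions, countable intersections, and Borel images and preimages \textup{[14.4]}. They are universally measurable \textup{[21.10]}. Compositions of universally measurable maps between Polish spaces are universally measurable.
\item Every uncountable analytic subset of $Y$ contains a homeomorphic copy of the Cantor set \textup{[29.1]}.
\item Every analytic well-founded relation on $Y$ has countable rank \textup{[31.1]}.
\end{enumerate}
\end{lemma}

The \emph{one-inclusion graph} of a set $G\subset\{0,1\}^q$ joins two members of $G$ when they differ in exactly one coordinate. Haussler, Littlestone and Warmuth~\cite{hlw} proved that if $G$ has VC dimension at most $d$, then this graph has an orientation with all out-degrees at most $d$. As in~\cite{universal}, their result turns a pattern into a classifier.

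\begin{lemma}\label{lem:oig}
From a pattern $\varphi$ of arity $k$ and $N$ independent examples one can form a classifier $f^\varphi$ such that $\E\,\er(f^\varphi)\le(k-1)/(N+1)$ whenever $v(\varphi)=0$. The value $f^\varphi(x)$ is a Borel function of $x$, the examples, and the values of $\varphi$ on tuples of these points.
\end{lemma}
\begin{proof}
Fix a Borel linear order on $\cX$. For each $q$ and each $G\subset\{0,1\}^q$, fix an orientation of the one-inclusion graph that minimizes the largest out-degree.

If $x$ occurs among the examples, output the label of its first occurrence. Otherwise let $S$ consist of $x$ and the distinct sample points, listed in increasing order. Let $G_S$ be the set of $f\in\{0,1\}^S$ such that $f(\xi)\ne\varphi(\xi)$ for all $k$-tuples $\xi$ of distinct points of $S$. Its VC dimension is at most $k-1$. At most two members of $G_S$ agree with the examples. If there is one, output its value at $x$. If there are two, they form an edge, and we output the value of its head at $x$. If there is none, output $0$.

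Draw $N+1$ independent points and let $S$ be the set of their values. If $v(\varphi)=0$, then $h|_S\in G_S$ almost surely. Predict the label of each point from the other $N$ examples. An error at a point requires that it occur only once, and that an edge in its coordinate be directed away from $h|_S$. So there are at most $k-1$ errors. The bound follows by exchangeability.
\end{proof}

\section{Omitted proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For $n<3$ output the zero classifier. Otherwise put $N=\lfloor n/3\rfloor$ and take three disjoint parts of the sample, each of size $N$.

For $1\le t\le N$, cut $B_t=\lfloor N/t\rfloor$ disjoint batches of size $t$ from the first part. Lemma~\ref{lem:pattern} turns them into independent copies $\varphi_{t,1},\ldots,\varphi_{t,B_t}$ of $\varphi_t$. Call a pattern of arity $k$ \emph{refuted} if it is violated by one of the $\lfloor N/k\rfloor$ consecutive disjoint blocks of size $k$ in the second part. Let $\hat t$ be the least $t$ for which at most $B_t/4$ of the patterns $\varphi_{t,j}$ are refuted, or $1$ if there is no such $t$. The learner outputs the majority vote of the classifiers $f^{\varphi_{\hat t,j}}$, all trained on the third part.

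Fix a source and put $q_t=\Pr[v(\varphi_t)>0]$. Choose $t_*$ with $q_{t_*}\le\frac18$, and put $K=m_{t_*+1}$. Call $t\le t_*$ \emph{bad} if $q_t>\frac38$. Choose $\epsilon\in(0,1)$ such that $\Pr[v(\varphi_t)>\epsilon]>\frac38$ for each of the finitely many bad $t$. By enlarging $C$, we may assume that $N\ge t_*$. Let $\Omega$ be the event that all of the following hold.
\begin{enumerate}
\item At most $B_{t_*}/4$ of the patterns $\varphi_{t_*,j}$ have $v>0$.
\item For each $t\le t_*$ that is not bad, at most $7B_t/16$ of the $\varphi_{t,j}$ have $v>0$.
\item For each bad $t$, more than $B_t/4$ of the $\varphi_{t,j}$ have $v>\epsilon$.
\item For $t\le t_*$, every $\varphi_{t,j}$ with $v>\epsilon$ is refuted, and none with $v=0$ is refuted.
\end{enumerate}
We apply Hoeffding's inequality, with deviation at least $\frac1{16}$, to the first three conditions, and a union bound to the fourth. This gives
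\[
\Pr[\Omega^c]\le(t_*+1)\,e^{-\lfloor N/t_*\rfloor/128}+t_*N(1-\epsilon)^{\lfloor N/K\rfloor}\le Ce^{-cn}.
\]

On $\Omega$, conditions 1 and 4 give $\hat t\le t_*$, and conditions 3 and 4 show that $\hat t$ is not bad. Wherever the vote is wrong, at least half of the voters are wrong. By condition 2, at least $B_{\hat t}/16$ of these voters come from patterns with $v=0$. Hence, on $\Omega$,
\[
\er(\hat h_n)\le\frac{16}{B_{\hat t}}\sum_{j:\ v(\varphi_{\hat t,j})=0}\er\bigl(f^{\varphi_{\hat t,j}}\bigr).
\]
The event $\Omega$, the number $\hat t$ and the patterns depend only on the first two parts. The patterns in the sum have arity at most $K$. By Lemma~\ref{lem:oig}, the conditional expectation of the right side given the first two parts is at most $16(K-1)/(N+1)\le48(K-1)/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix a full $m$-tree. An \emph{address} is a pair $(k,j)$ with $1\le j\le m_k$, and $k$ is its \emph{level}. Give the address $(k,j)$ probability $\pi_k/m_k$. For a branch $y$, this address names the $j$th point of the block $\xi_{y_{<k}}$, together with the label $y_k^j$. Let $\mu_y$ be the resulting distribution of points, and let $h_y\in\cH$ realize $y$. The source $(\mu_y,h_y)$ generates exactly these labeled examples, whichever $h_y$ was chosen.

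Let $W_i(y)\in[0,1]$ be the probability that $\hat h_{n_i}$, trained on this source, errs at an independent uniformly chosen address $(k_i,J)$ of level $k_i$. It is a countable sum of functions that each depend on finitely many bits of $y$, so it is measurable. Also
\[
\E\,\er(\hat h_{n_i})\ge\pi_{k_i}W_i(y).
\]

Choose a branch $Y$ with independent fair bits, independently of all addresses. By~\eqref{eq:sparse}, with probability at least $\frac12$ no training address equals $(k_i,J)$ or has level greater than $k_i$. Condition on addresses with this property. The training examples and the test point are then functions of the bits of $Y$ other than $Y_{k_i}^J$. This bit is the test label, so the prediction is wrong with conditional probability $\frac12$. Hence $\E\,W_i(Y)\ge\frac14$.

Fatou's lemma, applied to $1-W_i$, gives $\E\limsup_iW_i(Y)\ge\frac14$. Therefore some branch $y$ has $W_i(y)\ge\frac15$ for infinitely many $i$.
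\end{proof}

\end{document}
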